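\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Dirichlet location-scale mixtures of normals\\ are consistent at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Posterior consistency of Dirichlet process location-scale mixtures of multivariate normals has been proved under tail conditions on the base measure, together with regularity and moment conditions on the true density. We show that all of these can be removed. If the base measure has full support, the posterior is almost surely consistent in $L_1$ at every density on $\R^d$, including those outside the Kullback-Leibler support of the prior. For an arbitrary base measure, consistency is equivalent to membership of the $L_1$ support whenever the scales are unbounded, or the true density has a finite second moment, or $d=1$. A counterexample shows that the equivalence fails in general in every dimension $d\geq2$. We also derive convergence rates from prior mass alone, and exhibit base measures that attain the minimax rate adaptively, up to a logarithmic factor.
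\end{abstract}

\noindent\textbf{Keywords:} Bayesian nonparametrics; density estimation; Dirichlet mixture; Mecke formula; posterior asymptotics; universal consistency

\section{Introduction}

The standard Bayesian model for an unknown density on $\R^d$ is a Dirichlet process (DP) mixture of normals \citep{Fer73,Lo84}. In its location-scale version every component has its own mean and covariance matrix:
\begin{equation}\label{eq:model}
f_P(x)=\int\phi_\Sigma(x-\mu)\,\dd P(\mu,\Sigma),\qquad P\sim DP(\alpha P^*).
\end{equation}
Here $\phi_\Sigma$ is the $N(0,\Sigma)$ density, $\alpha>0$, and $P^*$ is the base measure. This paper determines at which true densities $f_0$ the posterior is consistent.

Univariate consistency results go back to \citet{GGR99}, \citet{LPW05} and \citet{Tok06}. Multivariate mixtures with a common covariance matrix were treated by \citet{WG10} and \citet{STG13}. For model \eqref{eq:model} the closest result is Theorem 2 of \citet{CD17}. It requires $f_0$ to be bounded and strictly positive, to satisfy two logarithmic integrability conditions, and to have more than two moments. It requires $P^*$ to have full support and to satisfy four tail bounds, which concern the mean, the two extreme eigenvalues of $\Sigma$, and their ratio. The last bound asks for moments of the condition number beyond order $d(d-1)$. The general theorem of \citet[Theorem 7.15]{GV17} also restricts the base measure, a difficulty noted recently by \citet{Alt26}. All these results assume that $f_0$ lies in the Kullback-Leibler (KL) support of the prior.

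We prove that full support of $P^*$ is enough, and that no assumption on $f_0$ is needed. For general $P^*$ we show that, under any one of four mild conditions, the posterior is consistent exactly on the $L_1$ support of the prior. We also show that some such condition is necessary when $d\geq2$.

The proof has three parts. First, we set aside a small fraction of the observations and absorb them into the prior. This replaces the KL condition. Second, we test $f_0$ against all mixtures of order $n/\log n$ normals, with no bounds on their parameters. This replaces the sieve. Third, we show that the observations set aside cannot create many small components that are useful for fitting the others.

The second part rests on a known principle: combinatorial complexity can replace metric entropy. It underlies $\rho$-estimation \citep{BBS17}, its application to mixtures \citep{Lec23}, and the sample compression bounds of \citet{Ash20}. The stick-breaking truncation we use is that of \citet{STG13}. Other ways of relaxing the KL condition appear in \citet{KZ19} and, for a modified posterior, in \citet{BB20}.

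Section~\ref{sec:cons} contains the consistency theorem. Section~\ref{sec:ill} applies it to common priors and gives the counterexample. Section~\ref{sec:rates} treats convergence rates, and Section~\ref{sec:disc} lists what remains open. The remaining proofs are in the Appendix.

\section{Posterior consistency}\label{sec:cons}

Let $\Theta$ be the set of pairs $\theta=(\mu,\Sigma)$ with $\mu\in\R^d$ and $\Sigma$ positive definite. Write $\phi_\theta=\phi_\Sigma(\cdot-\mu)$, and let $\lambda_1(\Sigma)\geq\dots\geq\lambda_d(\Sigma)$ be the eigenvalues of $\Sigma$. In stick-breaking form,
\[
f_P=\sum_{h\geq1}\pi_h\phi_{\theta_h},\qquad \pi_h=V_h\prod_{k<h}(1-V_k),
\]
where $\theta_h\sim P^*$ and $V_h\sim\mathrm{Beta}(1,\alpha)$ are all independent. We call $(\pi_h,\theta_h)$ a \emph{component}, identify $P$ with its sequence of components, and denote the prior by $\Pi$. The marginal density $p(x_1,\dots,x_m)=\int\prod_if_P(x_i)\,\dd\Pi$ is positive and almost everywhere finite. Where it is finite, Bayes' formula defines $\Pi(\cdot\mid x_1,\dots,x_m)$.

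The data $X=(X_1,\dots,X_n)$ are i.i.d.\ from a density $f_0$ in the set $\F$ of all densities on $\R^d$. The laws with densities $f_0,f,f_P$ are $F_0,F,F_P$, and $\E_0$ is expectation under $F_0^n$. The Hellinger distance $d_H(f,g)=\|\sqrt f-\sqrt g\|_2$ satisfies $d_H^2\leq\|f-g\|_1\leq2d_H$. The posterior is \emph{consistent} at $f_0$ if $\Pi(d_H(f_P,f_0)\geq t\mid X)\to0$ almost surely for every $t>0$.

The \emph{$L_1$ support} consists of the $f_0$ with $\Pi(\|f_P-f_0\|_1<\epsilon)>0$ for all $\epsilon>0$. The \emph{KL support} consists of the $f_0$ with $\Pi(\int f_0\log(f_0/f_P)<\epsilon)>0$ for all $\epsilon>0$.

\begin{lemma}\label{lem:support}
The $L_1$ support is the closure of the set of finite mixtures of densities $\phi_\theta$ with $\theta\in\operatorname{supp}P^*$. It equals $\F$ if $\operatorname{supp}P^*$ contains $\R^d\times\{\sigma^2I\}$ for arbitrarily small $\sigma$.
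\end{lemma}

The KL support, in contrast, is never all of $\F$. By Jensen's inequality each of its members has finite KL divergence from the prior mean density, and some densities do not. We therefore need a bound on the posterior that uses only Hellinger balls.

Let $\Omega\subset(\R^d)^n$ be a permutation invariant event. For $x\in(\R^d)^m$ put $\Omega_x=\{y:(x,y)\in\Omega\}$. For a set $\B$ of mixing measures define
\[
Q_m(\B,\Omega)=\sup_{x:\,p(x)<\infty}\int_\B F_P^{n-m}(\Omega_x)\,\Pi(\dd P\mid x),
\]
with $Q_0(\B,\Omega)=\int_\B F_P^n(\Omega)\,\dd\Pi$. The usual argument for consistency starts from the following consequence of Fubini's theorem, valid for every $\Delta>0$:
\begin{equation}\label{eq:usual}
\E_0\Big[\Pi(\B\mid X)\,\one_\Omega\,\one\Big\{p(X)\geq\Delta^{-1}\prod_if_0(X_i)\Big\}\Big]\leq\Delta\,Q_0(\B,\Omega).
\end{equation}
Our substitute pays for the absence of a KL condition by conditioning on $m$ arbitrary points.

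\begin{theorem}\label{th:transfer}
Let $\eta>0$, $m=\lceil9n\eta^2\rceil<n$ and $q=\Pi(d_H(f_P,f_0)\leq\eta)>0$. There is an event $\Omega^0$ with $F_0^n(\Omega^0)\geq1-4e^{-n\eta^2}$ such that, for all $\B$ and all permutation invariant $\Omega$,
\[
\E_0\big[\Pi(\B\mid X)\one_{\Omega\cap\Omega^0}\big]\leq\Delta_n\,Q_m(\B,\Omega),\qquad
\Delta_n=\frac2q\Big(1+\frac n\alpha\Big)\binom nm^3e^{8n\eta^2}.
\]
\end{theorem}

For fixed $f_0$ in the $L_1$ support,
\begin{equation}\label{eq:small}
\lim_{\eta\to0}\limsup_{n\to\infty}n^{-1}\log\Delta_n=0.
\end{equation}

Say that $f$ is \emph{$(H,\epsilon)$-sparse} if it is within $L_1$ distance $\epsilon$ of a combination of at most $H$ normal densities, with positive coefficients of sum at most one. No restriction is placed on their parameters. Put $D=(d+1)(d+2)/2$.

\begin{lemma}\label{lem:test}
Let $n\geq2$, $H\geq1$, $0<t\leq1$ and $nt^2\geq1000DH\log n$. There is a permutation invariant event $\Omega$ with $F_0^n(\Omega^c)\leq2e^{-nt^2/128}$ such that
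\[
F^{n-m}(\Omega_x)\leq e^{-nt^2/70}
\]
for every $(H,t^2/30)$-sparse density $f$ with $d_H(f,f_0)\geq t$, every $0\leq m\leq nt^2/20$ and every $x\in(\R^d)^m$.
\end{lemma}

Given latent parameters $\theta_i\sim P$ for the points $x_1,\dots,x_m$, conjugacy gives
\begin{equation}\label{eq:conj}
P=WP_1+(1-W)P'.
\end{equation}
Here $W\sim\mathrm{Beta}(m,\alpha)$, $P_1\sim DP(\sum_i\delta_{\theta_i})$ and $P'\sim DP(\alpha P^*)$ are independent. The weights of $P'$ are such that $-\log\sum_{h>H}\pi_h'$ is gamma distributed with shape $H$ and rate $\alpha$. Hence, as in \citet[Proposition 2]{STG13}, for $m\geq0$ and $0<\epsilon<1$,
\begin{equation}\label{eq:stick}
\Pi\big(f_P\text{ is not }(m+H,\epsilon)\text{-sparse}\mid x_1,\dots,x_m\big)\leq\{e\alpha\log(1/\epsilon)/H\}^H.
\end{equation}

Lemma~\ref{lem:test} and \eqref{eq:stick} do not suffice by themselves. With $\eta$ fixed, $m$ is proportional to $n$, whereas the lemma allows only order $n/\log n$ components. The next lemma closes this gap. Given $K\geq1$ and a function $\Psi>0$ on $\R^d$, call a component $(\pi,\theta)$ \emph{ordinary} if $n\pi\leq K\log n$ and
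\[
\text{either}\quad n\pi\leq K\qquad\text{or}\qquad\pi\phi_\theta\leq n^{K/(n\pi)}\Psi\ \text{ on }\R^d.
\]

\begin{lemma}\label{lem:remove}
Let $0<\epsilon<1$. Suppose that $P^*(U)>0$ and that $w\geq0$ is a function with $\Psi\leq e^w\phi_\theta$ for all $\theta\in U$. Let $\B$ be the event that the ordinary components have total weight at least $\epsilon$. There are constants $m_0$ and $C$, depending only on $\alpha,\epsilon,K$ and $P^*(U)$, such that for $m_0\leq m\leq\epsilon n/(128K)$ and all $x\in(\R^d)^m$ with $p(x)<\infty$,
\[
\Pi(\B\mid x)\leq C\sqrt n\,\exp\Big\{-\frac{\epsilon n}{8K}+2m+\sum_{i\leq m}w(x_i)\Big\}.
\]
\end{lemma}

We can now state the main result.

\begin{theorem}\label{th:main}
Let $\alpha>0$, let $P^*$ be any probability measure on $\Theta$, and let $f_0\in\F$. Assume at least one of the following:
\begin{itemize}
\item[(a)] $\lambda_d(\Sigma)$ is unbounded on $\operatorname{supp}P^*$;
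\item[(b)] $\int\|x\|^2f_0(x)\,\dd x<\infty$;
\item[(c)] $d=1$;
\item[(d)] $f_0$ is in the KL support.
\end{itemize}
Then the posterior is consistent at $f_0$ if and only if $f_0$ is in the $L_1$ support. In that case, for each $t>0$ there is $c>0$ such that, almost surely,
\[
\Pi(d_H(f_P,f_0)\geq t\mid X)\leq e^{-cn}\quad\text{for all large }n.
\]
In particular, if $P^*$ has full support, the posterior is consistent at every $f_0\in\F$.
\end{theorem}

\begin{proof}
If $f_0$ is outside the $L_1$ support, some ball around it has prior mass zero, and hence posterior mass zero. The last assertion follows from (a) and Lemma~\ref{lem:support}. So let $f_0$ be in the $L_1$ support, fix $0<t<1$, and put
\[
\B=\{d_H(f_P,f_0)\geq t\},\qquad A=1000D/t^2,\qquad H=\lfloor n/(A\log n)\rfloor.
\]
In cases (a)--(c) we find $b>0$ with the following property. For every small enough $\eta$, with $m=\lceil9n\eta^2\rceil$, there are events $\Omega=\Omega_n$ that hold eventually almost surely and satisfy
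\begin{equation}\label{eq:goal}
Q_m(\B,\Omega)\leq3e^{-bn}\quad\text{for all large }n.
\end{equation}
By \eqref{eq:small} we may take $\eta$ so small that $\Delta_n\leq e^{bn/2}$ for large $n$. Theorem~\ref{th:transfer}, Markov's inequality and the Borel-Cantelli lemma then give the result with $c=b/4$.

\medskip\noindent\emph{Cases (a) and (b).} Put $\epsilon=t^2/330$. Choose $R$ and $M$ such that
\[
E=\{x:\|x\|\leq R,\ f_0(x)\leq M\}\quad\text{satisfies}\quad F_0(E^c)<\epsilon.
\]
Let $v$ be the volume of a ball of radius $\sqrt{2d}$, and put $c_1=(e2^dd!M)^{-1}$ and $c_0=c_1\epsilon/(2v)$. Call a component $(\pi,\theta)$
\begin{itemize}
\item \emph{heavy} if $n\pi>A\log n$;
\item \emph{remote} if $\|\mu\|>R$ or $\lambda_1(\Sigma)>4R^2$;
\item \emph{sharp} if $\epsilon n\pi\geq d$ and $(\det\Sigma)^{1/2}<c_0\pi n^{-2(d+4)/(\epsilon n\pi)}$.
\end{itemize}

First let $\B_1$ be the event that the remote and sharp components have total weight at least $10\epsilon$. Let $\Omega^1$ be the event that at most $\epsilon n$ observations lie outside $E$ and that the conclusion of Lemma~\ref{lem:convex} in the Appendix holds. It holds eventually almost surely.

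A remote normal gives probability at least $1/2$ to $\{\|x\|>R\}\subset E^c$. Every normal gives probability at least $1/2$ to its \emph{core} $\{x:(x-\mu)^T\Sigma^{-1}(x-\mu)\leq2d\}$. For a sharp component put $k=\lfloor\epsilon n\pi\rfloor\geq\epsilon n\pi/2$. Its core has volume
\[
v(\det\Sigma)^{1/2}\leq c_1kn^{-1-(d+4)/k}.
\]
So on $\Omega^1$ the core contains at most $k+d\leq2\epsilon n\pi$ of the observations in $E$.

Let $B_P$ be the union of $E^c$ and the cores of all sharp components of $P$. On $\Omega^1$ it contains at most $3\epsilon n$ observations, whereas $F_P(B_P)\geq5\epsilon$ for $P\in\B_1$. If $m\leq n/4$, then $3\epsilon n\leq4\epsilon(n-m)$, and Hoeffding's inequality gives
\[
Q_m(\B_1,\Omega^1)\leq e^{-n\epsilon^2}.
\]

Next, a component that is not remote satisfies $\phi_\theta\leq(\det\Sigma)^{-1/2}\Psi$, where
\[
\Psi(x)=\exp\{-(\|x\|-R)_+^2/(8R^2)\}.
\]
If it is also neither heavy nor sharp, then either $n\pi<d/\epsilon$ or
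\[
\pi\phi_\theta\leq c_0^{-1}n^{2(d+4)/(\epsilon n\pi)}\Psi.
\]
Since $n^{A/(n\pi)}\geq e$, such a component is ordinary for
\[
K=A+2(d+4)/\epsilon+A\log_+(1/c_0).
\]
Let $\B_2$ be the event that the ordinary components have total weight at least $\epsilon$.

Under (a), there is a compact $U$ with $P^*(U)>0$ on which $\lambda_d(\Sigma)\geq8R^2$. Then Lemma~\ref{lem:remove} applies with a constant $w$. Under (b), it applies with any compact $U$ of positive mass and $w=C'(1+\|x\|^2)$. In both cases $w$ is $F_0$-integrable. Choose $\tau$ with $\int_{w>\tau}wf_0<\epsilon/(64K)$. By the strong law of large numbers, the event
\[
\Omega^2=\Big\{\sum_{i\leq n}w(X_i)\one\{w(X_i)>\tau\}\leq\frac{\epsilon n}{64K}\Big\}
\]
holds eventually almost surely. If $\Omega^2_x$ is nonempty, then $\sum_{i\leq m}w(x_i)\leq\tau m+\epsilon n/(64K)$. For $\eta$ small and $n$ large, Lemma~\ref{lem:remove} therefore gives
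\[
Q_m(\B_2,\Omega^2)\leq e^{-\epsilon n/(16K)}.
\]

Finally, outside $\B_1\cup\B_2$ the components that are not heavy have total weight less than $11\epsilon=t^2/30$. There are at most $H$ heavy ones, so $f_P$ is $(H,t^2/30)$-sparse. With the event $\Omega^3$ of Lemma~\ref{lem:test} and $\eta$ small,
\[
Q_m(\B\setminus(\B_1\cup\B_2),\Omega^3)\leq e^{-nt^2/70}.
\]
This proves \eqref{eq:goal} with $\Omega=\Omega^1\cap\Omega^2\cap\Omega^3$ and $b=\min\{\epsilon^2,\epsilon/(16K),t^2/70\}$. Note that $b$ was fixed before $\eta$.

\medskip\noindent\emph{Case (c).} Now put $\epsilon=t^2/18$. Choose $k$ such that $f_0$ and the standard normal density are each within $L_1$ distance $\epsilon$ of a step function with at most $k$ jumps. Let $u_0$ be the step function for $f_0$. By \eqref{eq:stick}, for large $n$ the density $f_P$ is $(2m,\epsilon)$-sparse, except with conditional probability at most $e^{-n}$. By affine invariance it is then within $2\epsilon$ of a step function $u$ with at most $2mk$ jumps.

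The set $B=\{u>u_0\}$ is a union of at most $N=(2m+1)k$ intervals. For $P\in\B$,
\[
F_P(B)-F_0(B)\geq\tfrac12\|f_P-f_0\|_1-6\epsilon\geq3\epsilon.
\]
Let $\Omega$ be the event that the empirical frequency of every union of $N$ intervals is within $\epsilon$ of its $F_0$-probability. The Vapnik-Chervonenkis inequality gives
\[
F_0^n(\Omega^c)\leq8\{en/(2N)\}^{2N}e^{-n\epsilon^2/32},
\]
which is summable when $\eta$ is small. On $\Omega$, and for $\eta$ small, the frequency of $B$ among the last $n-m$ observations is at most $F_0(B)+2\epsilon$. Hoeffding's inequality gives \eqref{eq:goal} with $b=\epsilon^2$.

\medskip\noindent\emph{Case (d).} Take $m=0$. For large $n$, Lemma~\ref{lem:test} and \eqref{eq:stick} give $Q_0(\B,\Omega^3)\leq e^{-nt^2/70}+e^{-n/(2A)}$. For every $b'>0$, the KL property implies $p(X)\geq e^{-b'n}\prod_if_0(X_i)$ eventually almost surely \citep[Lemma 4]{BSW99}. Take $b'$ small and apply \eqref{eq:usual}.
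\end{proof}

\section{Illustration}\label{sec:ill}

Lemma~\ref{lem:support} and condition (a) concern only the support of $P^*$, and scalar covariance matrices already suffice.

\begin{corollary}\label{cor:all}
If $\operatorname{supp}P^*$ contains $(\mu,\sigma^2I)$ for all $\mu\in\R^d$ and $\sigma>0$, then the posterior is consistent at every density on $\R^d$.
\end{corollary}

Let $\mu$ have any law with full support, independently of $\Sigma$. The corollary then covers the three families considered by \citet{CD17}, over their whole parameter range.
\begin{itemize}
\item The inverse-Wishart prior is covered for all $\nu>d-1$ degrees of freedom. The earlier condition was $\nu>2d(d-1)+d-1$, which reads $\nu>189$ when $d=10$.
\item The factor model $\Sigma=\Gamma\Gamma^T+\diag(\sigma_j^2)$, with normal loadings and independent $\sigma_j^{-2}\sim\mathrm{Ga}(a,b)$, is covered for all $a>0$ and any number of factors. The earlier condition was $a>d(d-1)$.
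\item The spectral model $\Sigma=O\Lambda O^T$, with independent inverse gamma eigenvalues of shape $a$, is covered for all $a>0$ and any law of $O$. The earlier condition was again $a>d(d-1)$.
\end{itemize}
Independence of $\mu$ and $\Sigma$ is not needed, so the conjugate normal-inverse-Wishart base measure is covered too. The true density may be Cauchy, compactly supported, unbounded, or of infinite entropy.

One might hope to delete conditions (a)--(d) from Theorem~\ref{th:main} altogether. This is impossible in every dimension not covered by (c).

\begin{proposition}\label{prop:counter}
For every $d\geq2$ and $\alpha>0$ there are a base measure $P^*$, a density $f_0$ in the $L_1$ support, and sample sizes $n_k\to\infty$ such that
\[
\Pi(\|f_P-f_0\|_1>1/2\mid X_1,\dots,X_{n_k})\to1\quad\text{in probability.}
\]
For $d=2$ the $L_1$ support can be taken to be all of $\F$.
\end{proposition}

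In the example no wide component is available to absorb outliers. The outliers force the posterior to open order $n$ thin, elongated components. These have enough freedom to fit the rest of the sample while covering only a small part of the plane.

\section{Posterior convergence rates}\label{sec:rates}

The same tools turn prior mass into a rate, for any base measure.

\begin{proposition}\label{prop:rate}
Let $P^*$ be arbitrary. Suppose that $\eta_n^2\log n\to0$ and $n\eta_n^2\geq n^\gamma$ for some $\gamma>0$. There is a constant $M$ for which the following hold.
\begin{itemize}
\item[(i)] If $\Pi(d_H(f_P,f_0)\leq\eta_n)\geq e^{-n\eta_n^2\log n}$ for all large $n$, then
\[
\Pi(d_H(f_P,f_0)\geq M\eta_n\sqrt{\log n}\mid X)\to0\quad\text{almost surely.}
\]
\item[(ii)] If $\Pi(\int f_0\log(f_0/f_P)\leq\eta_n^2,\ \int f_0\log^2(f_0/f_P)\leq\eta_n^2)\geq e^{-n\eta_n^2}$ for all large $n$, then
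\[
\Pi(d_H(f_P,f_0)\geq M\eta_n\mid X)\to0\quad\text{in probability.}
\]
\end{itemize}
\end{proposition}

Part (ii) removes both the tail conditions and the logarithmic loss from Proposition 1 of \citet{CD17}.

For $\beta$-smooth densities with light tails, those authors obtained the rate $n^{-\beta/(2\beta+d+\kappa^*)}$ up to logarithms, where $\kappa^*>0$ reflects the exponentially small mass that $P^*$ gives to small scales. \citet{NR17} and \citet{BRR24} obtained better rates by modifying the location-scale prior. Proposition~\ref{prop:rate} lets us keep model \eqref{eq:model} and give polynomial mass to small scales. Assume that, for some $b>0$,
\begin{equation}\label{eq:poly}
P^*\big(\|\mu-\mu_0\|\leq1/u,\ \|\Sigma-\sigma^2I\|_2\leq1/u\big)\geq u^{-b}
\end{equation}
whenever $u\geq2$, $\|\mu_0\|\leq u$ and $0<\sigma\leq1$. This holds when $\mu$ has a Student distribution and, independently, $\Sigma$ itself has a nonsingular Wishart distribution.

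As for $f_0$, assume that for all small $\sigma$ there is a density $h_\sigma$ with
\begin{equation}\label{eq:approx}
d_H(f_0,\phi_{\sigma^2I}*h_\sigma)\leq C\sigma^\beta.
\end{equation}
Theorem 3 of \citet{STG13} proves \eqref{eq:approx} under the following conditions, in which $k_0$ is the largest integer less than $\beta$ and $\epsilon,\tau_0>0$:
\begin{gather*}
|D^kf_0(x+y)-D^kf_0(x)|\leq L(x)e^{\tau_0\|y\|^2}\|y\|^{\beta-k_0}\quad(|k|=k_0),\\
\int\Big(\frac{|D^kf_0|}{f_0}\Big)^{\frac{2\beta+\epsilon}{|k|}}f_0<\infty\quad(1\leq|k|\leq k_0),\qquad
\int\Big(\frac L{f_0}\Big)^{\frac{2\beta+\epsilon}\beta}f_0<\infty.
\end{gather*}

\begin{proposition}\label{prop:minimax}
Assume \eqref{eq:poly} and \eqref{eq:approx}. For some $M$, almost surely $\Pi(d_H(f_P,f_0)\geq M\epsilon_n\mid X)\to0$, where
\[
\epsilon_n=\begin{cases}
n^{-\beta/(2\beta+d)}(\log n)^{(1+d+d/\tau)/2}&\text{if }F_0(\|x\|>r)\lesssim e^{-cr^\tau},\\
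n^{-\beta/(2\beta+d+2\beta d/q)}(\log n)^{(1+d)/2}&\text{if }F_0(\|x\|>r)\lesssim r^{-q}.
\end{cases}
\]
Here $c,\tau,q$ are any positive numbers.
\end{proposition}

The first rate is the minimax rate for $\beta$-H\"older densities, up to the logarithmic factor. The prior depends on neither $n$ nor $\beta$.

\section{Discussion}\label{sec:disc}

With a base measure of full support, model \eqref{eq:model} is consistent at every density. The tails of the base measure matter only for the speed of convergence. Several questions about that speed remain open. We do not know whether the inverse-Wishart base measure is truly slower than those in \eqref{eq:poly}. We have not optimized the logarithmic factors, and we do not claim that the rate under polynomial tails is minimax.

We have kept $\alpha$ and $P^*$ fixed, and hyperpriors are not covered. Neither are Pitman-Yor weights. The DP charges about $\log n$ for each additional component, which balances the complexity $H\log n$ in Lemma~\ref{lem:test}. Heavier-tailed weights lose that balance and need a different argument.

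\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:support}]
The map $\theta\mapsto\phi_\theta$ is continuous in $L_1$. With positive prior probability, the first $N$ weights are near any prescribed probability vector and the first $N$ atoms are near any prescribed points of $\operatorname{supp}P^*$. So the $L_1$ support, which is closed, contains the stated closure. Conversely, $f_P$ lies in that closure almost surely. For the last assertion, note that $\phi_{\sigma^2I}*f\to f$ in $L_1$ as $\sigma\to0$, and discretize the mixing density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:transfer}]
Fix $f$ with $d_H(f,f_0)\leq\eta$. Put $r=f/f_0$ and $\tilde r=\max(r,1/4)$; truncating the likelihood ratio from below is a device of \citet{WS95}. For $u\geq0$ we have
\[
\min(1/u,2)\leq1+(1-u)+2(1-u)^2.
\]
Taking $u=\sqrt r$ gives $\int\tilde r^{-1/2}f_0\leq1+5\eta^2/2$. Also $F_0(r<1/4)\leq4\eta^2$. By two exponential Markov inequalities, with probability at least $1-2e^{-n\eta^2}$,
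\[
\prod_{i\leq n}\tilde r(X_i)\geq e^{-8n\eta^2}\qquad\text{and}\qquad\#\{i:r(X_i)<1/4\}\leq m.
\]
On this event, let $J$ index the $n-m$ largest values of $r(X_i)$. Then
\[
\prod_{j\in J}r(X_j)=\prod_{j\in J}\tilde r(X_j)\geq\Big\{\prod_{i\leq n}\tilde r(X_i)\Big\}^{(n-m)/n}\geq e^{-8n\eta^2}.
\]
Let $\Omega^0$ be the event that such a $J$ exists for a set of $f_P$ of prior mass at least $q/2$. Fubini's theorem and Markov's inequality give $F_0^n(\Omega^0)\geq1-4e^{-n\eta^2}$. On $\Omega^0$, by the pigeonhole principle, some $J$ of size $n-m$ satisfies
\begin{equation}\label{eq:denom}
p(X_J)\geq\frac q2\binom nm^{-1}e^{-8n\eta^2}\prod_{j\in J}f_0(X_j).
\end{equation}

Write $\alpha^{(k)}=\alpha(\alpha+1)\cdots(\alpha+k-1)$. For an index set $S$, the partition formula of \citet{Lo84} is
\[
\alpha^{(|S|)}p(x_S)=\sum_\rho\prod_{C\in\rho}\alpha(|C|-1)!\int\prod_{i\in C}\phi_\theta(x_i)\,\dd P^*(\theta),
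\]
where $\rho$ runs over the partitions of $S$. Put $I=J^c$, and keep only the partitions of $\{1,\dots,n\}$ that separate $I$ from $J$. This gives
\[
\frac{p(X_I)p(X_J)}{p(X)}\leq\frac{\alpha^{(n)}}{\alpha^{(m)}\alpha^{(n-m)}}
=\prod_{i=0}^{m-1}\frac{\alpha+n-m+i}{\alpha+i}\leq\Big(1+\frac n\alpha\Big)\binom nm.
\]
Now $\Pi(\B\mid X)=\{p(X_I)/p(X)\}\int_\B\prod_{j\in J}f_P(X_j)\,\Pi(\dd P\mid X_I)$. Together with \eqref{eq:denom}, this shows that on $\Omega^0$
\[
\Pi(\B\mid X)\leq\Delta_n\binom nm^{-1}\sum_{|I|=m}\int_\B\prod_{j\notin I}\frac{f_P(X_j)}{f_0(X_j)}\,\Pi(\dd P\mid X_I).
\]
Multiply by $\one_\Omega$ and take expectations, first conditionally on $X_I$. Each term of the sum contributes at most $Q_m(\B,\Omega)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let $\chi(r)=(r-1)/(r+1)$ and $N=n^2$. For polynomials $q_1,\dots,q_H$ of degree at most two, define
\[
g(x)=\chi\Big(\frac1N\sum_{h\leq H}\big\lfloor N\min\{e^{q_h(x)}/f_0(x),N\}\big\rfloor\Big)
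\]
where $f_0(x)>0$, and $g(x)=1$ elsewhere. Let $\mathcal G$ be the class of these functions.

On $2n$ given points, the $h$th summand is determined by the signs of $2nN^2$ affine functions of the $D$ coefficients of $q_h$. There are at most $(2n^5+1)^D\leq n^{7D}$ such sign patterns. So $\mathcal G$ has at most $n^{7DH}$ restrictions to any $2n$ points.

Write $\mathbb F_n$ for the empirical measure and $Fg=\int g\,\dd F$. Define the universally measurable event
\[
\Omega=\{\mathbb F_n(g-g^2/4)\leq F_0(g+g^2/4)+t^2/4\ \text{ for all }g\in\mathcal G\}.
\]
We bound $F_0^n(\Omega^c)$ by symmetrization with a quadratic offset, as in \citet{LBW96}. Let $\mathbb F_n'$ come from an independent sample $X'$. For fixed $g$, Chebyshev's inequality shows that
\[
\mathbb F_n'(g+g^2/8)\leq F_0(g+g^2/4)+t^2/8
\]
with probability at least $1-21/(nt^2)\geq1/2$. Hence $F_0^n(\Omega^c)$ is at most twice the probability that some $g\in\mathcal G$ satisfies
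\[
\sum_i\{g(X_i)-g(X_i')\}>\frac18\sum_i\{g^2(X_i)+g^2(X_i')\}+\frac{nt^2}8.
\]
Swap each pair $X_i,X_i'$ at random. For each restriction of $g$, the Chernoff bound with parameter $1/8$ bounds the conditional probability by $e^{-nt^2/64}$. Thus
\[
F_0^n(\Omega^c)\leq2n^{7DH}e^{-nt^2/64}\leq2e^{-nt^2/128}.
\]

Now let $f$ be as in the statement. Choose $u=\sum_{h\leq H}e^{q_h}$ with $\|f-u\|_1\leq t^2/30$, and let $g$ be the corresponding member of $\mathcal G$. Put $g_f=(f-f_0)/(f+f_0)$ and
\[
V=(F-F_0)g_f=(F+F_0)g_f^2=\int\frac{(f-f_0)^2}{f+f_0}\geq t^2.
\]
Where $f_0>0$ we have
\[
|g_f-\chi(u/f_0)|(f+f_0)\leq2|f-u|,\qquad|\chi(u/f_0)-g|\leq2H/N\leq2/n.
\]
Where $f_0=0<f$ we have $g=g_f$. Therefore
\[
(F+F_0)|g-g_f|\leq t^2/15+4/n\leq V/12.
\]
It follows that $Y=g-g^2/4$ satisfies
\[
FY-F_0(g+g^2/4)-t^2/4\geq3V/8,\qquad FY^2\leq2V,\qquad|Y-FY|\leq2.
\]
If $(x,y)\in\Omega$, then $\sum_{j\leq n-m}\{Y(y_j)-FY\}\leq-3nV/8+2m\leq-nV/4$. By Bernstein's inequality, this has $F^{n-m}$-probability at most $e^{-3nV/208}\leq e^{-nt^2/70}$.
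\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:remove}]
Let $T$ be independent of $P$ and gamma distributed with shape $\alpha$ and rate $m/n$. The points $(s_h,\theta_h)=(T\pi_h,\theta_h)$ form a Poisson process $\xi$ with intensity
\[
\nu(\dd s,\dd\theta)=\alpha s^{-1}e^{-sm/n}\,\dd s\,P^*(\dd\theta).
\]
We use the Mecke formula \citep[Theorem 4.1]{LP17}: for $\varphi\geq0$,
\[
\E\sum_{z\in\xi}\varphi(z,\xi\setminus z)=\int\E\varphi(z,\xi)\,\nu(\dd z).
\]
Put
\[
G=\sum_hs_h\phi_{\theta_h}=Tf_P,\qquad L_0=\prod_{i\leq m}G(x_i),\qquad L(\xi)=\prod_{i\leq m}\{G(x_i)+n\Psi(x_i)\}.
\]
Under the law tilted by $L_0/\E L_0$, the measure $P$ follows $\Pi(\cdot\mid x)$, and $T$ is independent of $P$ and gamma distributed with shape $\alpha+m$. So $T\in[n/2,n]$ with tilted probability at least $1/3$ when $m$ is large. For such $T$, every ordinary component gives a point of
\[
\mathcal R=\{(s,\theta):s\leq K\log n,\text{ and either }s\leq K\text{ or }s\phi_\theta\leq n^{1+K/s}\Psi\}.
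\]
Let $S(\xi)$ be the sum of $s_h$ over the points in $\mathcal R$. Then
\begin{equation}\label{eq:tilt}
\Pi(\B\mid x)\leq3\,\E[L\one\{S\geq\epsilon n/2\}]/\E L_0.
\end{equation}

\emph{Removing one point.} Put
\[
a_{hi}=\frac{s_h\phi_{\theta_h}(x_i)}{G(x_i)+n\Psi(x_i)},\qquad b_h=\sum_{i\leq m}a_{hi}.
\]
Deleting the point $h$ multiplies $L$ by $\prod_i(1-a_{hi})$. Call a point of $\mathcal R$ \emph{removable} if $b_h\leq s_h/(16K)$. We claim that this factor is at least $n^{-1/4}$ for a removable point.

If $s_h\leq K$, the factor is at least $1-b_h\geq15/16$. Otherwise put $\Lambda=n^{K/s_h}\geq e$. Then $a_{hi}\leq\Lambda/(1+\Lambda)$, so by convexity
\[
-\log(1-a_{hi})\leq2a_{hi}\log(1+\Lambda)\leq4a_{hi}\log\Lambda.
\]
The sum over $i$ is at most $4b_h(K/s_h)\log n\leq(\log n)/4$. This proves the claim.

Since $\sum_hb_h\leq m$, the points of $\mathcal R$ that are not removable have total mass at most $16Km\leq\epsilon n/8$. On $\{S\geq\epsilon n/4\}$ the removable points thus have total mass at least $\epsilon n/8$, and
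\[
L(\xi)\leq\frac{8n^{1/4}}{\epsilon n}\sum_{z=(s,\theta)\in\xi\cap\mathcal R}s\,L(\xi\setminus z).
\]
Put $A_k=\E[L\one\{S\geq\epsilon n/4+kK\log n\}]$. A deletion lowers $S$ by at most $K\log n$, and $\int_{\mathcal R}s\,\dd\nu\leq\alpha K\log n$. For $k\geq1$ and $n$ large, the Mecke formula gives
\[
A_k\leq\frac{8\alpha Kn^{1/4}\log n}{\epsilon n}A_{k-1}\leq n^{-1/2}A_{k-1}.
\]
Iterating $\lfloor\epsilon n/(4K\log n)\rfloor$ times, we obtain
\begin{equation}\label{eq:iterate}
\E[L\one\{S\geq\epsilon n/2\}]\leq\sqrt n\,e^{-\epsilon n/(8K)}\,\E L.
\end{equation}

\emph{Adding one point.} For $(s,\theta)\in[n,2n]\times U$ we have $G+s\phi_\theta\geq e^{-w}(G+n\Psi)$. This region has $\nu$-measure at least $\alpha P^*(U)e^{-2m}\log2$, and it contains at most $T/n$ points of $\xi$. The Mecke formula therefore gives
\[
\alpha P^*(U)(\log2)\,e^{-2m-\sum_iw(x_i)}\,\E L\leq\E[L_0T/n]=\frac{\alpha+m}m\,\E L_0.
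\]
Combine this with \eqref{eq:tilt} and \eqref{eq:iterate}.
\end{proof}

\begin{lemma}\label{lem:convex}
Suppose that $f_0\leq M$ on $E$, and put $c_1=(e2^dd!M)^{-1}$. With probability at least $1-n^{-2}$ the following holds for all $k=1,\dots,n$. Every convex set of volume at most $v_k=c_1kn^{-1-(d+4)/k}$ contains at most $k+d$ of the observations that lie in $E$.
\end{lemma}

\begin{proof}
The observations are almost surely in general position. Suppose that such a set contains $k+d+1$ of those in $E$. Among them choose $y_0,\dots,y_d$ spanning a simplex of largest volume. This volume is at most $v_k$. By maximality, the other $k$ points have barycentric coordinates in $[-1,1]$. They therefore lie in the parallelepiped $y_0+\sum_{j=1}^d[-1,1](y_j-y_0)$, whose volume is at most $2^dd!v_k$. Condition on the vertices and take a union bound over the indices. The probability is at most
\[
n^{d+1}(en/k)^k(2^dd!Mv_k)^k=n^{-3}.
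\]
Now sum over $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
It suffices to treat $d=2$. For larger $d$, append $d-2$ independent standard normal coordinates to $f_0$ and to every kernel; this does not change the posterior. Write $\phi$ for the standard normal density on $\R^2$, and $\varphi_s$ for the $N(0,s^2)$ density on $\R$.

\medskip\noindent\emph{Step 1: construction.} Let $\vartheta_0,\vartheta_1,\dots$ be dense in $\{\lambda_1(\Sigma)\leq1/4\}$. The base measure will charge each of these points, so the $L_1$ support is $\F$ by Lemma~\ref{lem:support}.

We proceed in stages. Start with $f^{(0)}=\phi$ and $n_0=1$. Stage $k$ chooses a sample size $n=n_k>n_{k-1}$ and a finite normal mixture $g$, and sets
\[
f^{(k)}=(1-\delta)f^{(k-1)}+\delta g,\qquad\delta=10^{-k}/n_{k-1}.
\]
The limit $f_0$ satisfies $f_0\geq8\phi/9$. The total variation distance between samples of size $n_k$ from $f_0$ and from $f^{(k)}$ tends to zero. So let $\B=\{\|f_P-f_0\|_1\leq1/2\}$. It is enough to arrange that, for a sample from $f^{(k)}$, we have $\Pi(\B\mid X)\leq1/k$ with probability at least $1-1/k$.

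Fix $k$. Write $\bar f=f^{(k-1)}=a\phi+f_*$, where $a\geq8/9$ and $f_*$ collects the earlier mixtures $g$. Put $\gamma=\delta/200$. Choose $r$ so large that
\[
\psi(x)=\one\{\|x\|>r\}\log_+\frac{2\bar f(x)}{\gamma\phi_{\vartheta_0}(x)}
\quad\text{satisfies}\quad\int\psi\bar f<\gamma.
\]
Choose an integer $\kappa\geq10/\delta$ with $\gamma/\{e(\kappa+1)\}\geq e^{-\gamma\kappa}$. For a large integer $m$ put $n=\kappa m$ and $w=1/(100m)$.

Let $e_\ell$, for $\ell=1,\dots,m$, be the unit vector at angle $2^{-k}\{1+\ell/(2m)\}$. The \emph{slab} with index $\ell$ and offset $u\in[-n,n]$ is the bivariate normal density
\[
\varphi_1(x\cdot e_\ell)\,\varphi_w\big(x\cdot e_\ell^\perp-u(1-x\cdot e_\ell/R)\big).
\]
The base measure gives mass $p_*/m$ to the slabs of each index. The offset has the $N(0,1-w^2)$ law conditioned on $[-n,n]$. The \emph{spots} are the laws $N(Re_\ell,\rho^2I)$ with $\rho\leq1/2$, and $g$ is their average. The base measure also charges each spot and $\vartheta_k$.

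We choose $m$ large, then $p_*$ small, then $R$ large, then $\rho$ small, and last the masses of the spots and of $\vartheta_k$. The mass left over after all stages, at least $1/2$, goes to $\vartheta_0$. Below, ``with high probability'' refers to $m\to\infty$, uniformly in the later choices.

Let $I$ index the observations drawn from $g$, and let $J$ index the rest. Let $N=|I|$, let $b_\ell$ be the number drawn from spot $\ell$, and put $\mathcal L=\{\ell:b_\ell>0\}$ and $m'=|\mathcal L|$. With high probability, $\delta n/2\leq N\leq2\delta n$, $m'\geq m/2$, every $X_i$ with $i\in I$ is within $n\rho$ of the centre of its spot, and
\begin{equation}\label{eq:multinomial}
\frac{N!}{\prod_\ell b_\ell!}\,m^{-N}\geq n^{-1}\{e(\kappa+1)\}^{-m}.
\end{equation}
The last bound holds because the left side is the probability of the observed counts given $N$, and there are at most $\{e(\kappa+1)\}^m$ possible count vectors. Condition on such labels and on $X_I$. The $X_j$, $j\in J$, are then i.i.d.\ from $\bar f$.

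\medskip\noindent\emph{Step 2: the posterior given $X_I$.} Let $\mathcal O$ be the event that, for each $i\in I$, the latent parameter $\theta_i$ is a slab of stage $k$ with the same index as the spot of $X_i$. Its prior probability is at least $[\alpha p_*/\{m(\alpha+n)\}]^n$, which does not depend on $R$.

At $Re_\ell$, every slab of index $\ell$ takes the value $\beta=e^{-R^2/2}/(2\pi w)$. The other slabs of stages up to $k$, the earlier spots, and $\vartheta_0,\dots,\vartheta_{k-1}$ take values that are uniformly $o(\beta)$ as $R\to\infty$. For the spots and the $\vartheta_j$, this is because their variances are at most $1/4$. For a slab of width $w_j$ at an angle $\omega\neq0$ from $e_\ell$, the logarithm of the value is at most
\[
-\frac{R^2}2\Big\{\cos^2\omega+\frac{\sin^2\omega}{4w_j^2}+o(1)\Big\},
\]
and $4w_j^2<1$. When the slab belongs to a stage $j<k$, we use $|\omega|\geq2^{-j-2}$ and require $R_j\geq2n_j/\sin(2^{-j-2})$ at that stage.

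Take $R$ large and then $\rho$ small. On $\mathcal O$, the likelihood of $X_I$ is then between $e^{-1}\beta^N$ and $e\beta^N$. The configurations outside $\mathcal O$ that use only the kernels considered so far contribute at most $e^{-n-2}\beta^N\Pr(\mathcal O)$ to $p(X_I)$.

The remaining kernels arrive in successive groups: the spots of a stage $j\geq k$ together with $\vartheta_j$, or the slabs of a later stage. The densities in each group have a bound that is known before the mass of the group is chosen. Suppose that $B\geq1$ bounds all densities up to and including a group $\mathcal H$. The configurations whose latest group is $\mathcal H$ contribute at most $nP^*(\mathcal H)B^n$. We choose each mass so small that these contributions also sum to at most $e^{-n-2}\beta^N\Pr(\mathcal O)$. Each mass is subject to only finitely many such constraints, one for each stage so far.

Writing $\Pi_I=\Pi(\cdot\mid X_I)$ and $\Pi'=\Pi(\cdot\mid\mathcal O)$, we conclude that for all events $\mathcal A$
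\begin{equation}\label{eq:compare}
e^{-3}\Pi'(\mathcal A)\leq\Pi_I(\mathcal A)\leq e^2\Pi'(\mathcal A)+e^{-n}.
\end{equation}
Under $\Pi'$, the representation \eqref{eq:conj} holds with $W\sim\mathrm{Beta}(N,\alpha)$. The latent parameters of different indices form independent P\'olya sequences of total mass $\alpha p_*/m$. So the number of distinct slabs in excess of $m'$ is a sum of independent Bernoulli variables with total mean at most $\alpha\kappa$. It is zero with probability at least $e^{-\alpha\kappa}$. It is at least $m$ with probability at most $(\alpha\kappa)^m/m!\leq e^{-n}$.

\medskip\noindent\emph{Step 3: the numerator.} Suppose that $W\geq1/2$ and that $P_1$ has at most $2m$ slabs. Around each slab take the strip in which the argument of $\varphi_w$ lies in $[-3w,3w]$. The union of the strips has $F_P$-probability at least $0.49$. Its $F_0$-probability is at most $1/9+12mw/\sqrt{2\pi}<0.17$. So $P\notin\B$.

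Since $\Pr(W<1/2)\lesssim N^\alpha2^{-N}$, \eqref{eq:compare} gives $\Pi_I(\B)\leq0.6^N$ for large $m$. By Markov's inequality, with high probability
\begin{equation}\label{eq:num}
\int_\B\prod_{j\in J}\frac{f_P(X_j)}{\bar f(X_j)}\,\dd\Pi_I\leq n\,0.6^N.
\end{equation}

\medskip\noindent\emph{Step 4: the denominator.} Under $\Pi'$, consider the event that:
\begin{itemize}
\item[(i)] there is exactly one slab for each $\ell\in\mathcal L$, with offset $u_\ell$, say;
\item[(ii)] $P_1$ gives each of these slabs weight at least $(1-\gamma)/m'$;
\item[(iii)] $(1-3\gamma)a\leq W\leq(1-2\gamma)a$;
\item[(iv)] $\{1-(1-2\gamma)a\}f_{P'}\geq f_*+\gamma\phi_{\vartheta_0}$.
\end{itemize}
Given (i), the weights in (ii) are Dirichlet with parameters $(b_\ell)_{\ell\in\mathcal L}$. By \eqref{eq:multinomial} and the choice of $\kappa$, the probability of (ii) is at least
\[
\frac{(N-1)!}{\prod_{\ell\in\mathcal L}(b_\ell-1)!}\Big(\frac{1-\gamma}{m'}\Big)^{N-m'}\frac{\gamma^{m'-1}}{(m'-1)!}
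\geq\frac{(1-\gamma)^n}{n^2}\Big\{\frac\gamma{e(\kappa+1)}\Big\}^m\geq e^{-3\gamma n}.
\]
The probability of (iii) is at least a constant times $0.8^N$. The probability of (iv) is bounded below independently of $m$. Indeed, the right side of (iv) is a combination of finitely many atoms of $P^*$, with total mass $1-a+\gamma<1-(1-2\gamma)a$. So (i)--(iv) have probability at least $c\,0.8^Ne^{-3\gamma n}$, with $c>0$ independent of $m$. Given these events, the offsets keep their independent prior laws.

Define
\begin{gather*}
k_{\ell,u}(x)=\varphi_1(x\cdot e_\ell)\varphi_w(x\cdot e_\ell^\perp-u),\\
z_\ell=\frac{a(k_{\ell,u_\ell}-\phi)}{\bar f}\,\one\{\|x\|\leq r\},\qquad z=\frac1{m'}\sum_{\ell\in\mathcal L}z_\ell.
\end{gather*}
For large $R$, each slab is at least $(1-\gamma)k_{\ell,u}$ on $\{\|x\|\leq r\}$. For large $m$, we have $\gamma\phi_{\vartheta_0}/\bar f\geq1/n$ on that ball. Hence (i)--(iv) imply
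\[
f_P/\bar f\geq(1-5\gamma)(1+z+1/n)e^{-\psi}\quad\text{on }\R^2.
\]
With high probability $\sum_J\psi(X_j)\leq\gamma n$. Let $\E_u$ denote expectation over independent $N(0,1-w^2)$ offsets. In Step 5 we show that, with high probability,
\begin{equation}\label{eq:second}
\E_u\Big[\one\{\max_\ell|u_\ell|\leq n\}\prod_{j\in J}\{1+z(X_j)+1/n\}\Big]\geq\exp(-n^{4/5}).
\end{equation}
Combining these bounds with \eqref{eq:compare}, we find that with high probability
\[
\int\prod_{j\in J}\frac{f_P(X_j)}{\bar f(X_j)}\,\dd\Pi_I\geq0.8^Ne^{-12\gamma n}.
\]
By \eqref{eq:num}, $\Pi(\B\mid X)\leq n(3/4)^Ne^{12\gamma n}\leq ne^{-0.08\delta n}$. A large enough $m$ therefore completes stage $k$.

\medskip\noindent\emph{Step 5: proof of \eqref{eq:second}.} We combine a second moment bound with concentration, a device due to \citet{Fri90}. Constants $C$ do not depend on $m$. Write $\langle g_1,g_2\rangle=\int g_1g_2\bar f$, and let $z_\ell'$ and $z'$ be built from an independent copy $u'$ of the offsets.

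Since $\E_uk_{\ell,u_\ell}=\phi$, we have
\[
\E_uz_\ell(x)=0,\qquad\E_u|z_\ell(x)|\leq2,\qquad\int|z_\ell|\bar f\leq2,\qquad-1\leq z_\ell\leq Cm.
\]
If $e_\ell$ and $e_{\ell'}$ meet at angle $\omega$, then $\int k_{\ell,u}k_{\ell',u'}\leq\min(1/w,1/|\sin\omega|)$. As $1/\bar f$ is bounded on the ball, it follows that
\[
|\langle z_\ell,z'_{\ell'}\rangle|\leq Cm/(1+|\ell-\ell'|).
\]

Put $\zeta_{\ell'}=|J|m'^{-2}\sum_{\ell\in\mathcal L}\langle z_\ell,z'_{\ell'}\rangle$. Given $u'$, its summands are independent and centred. They are bounded by $C/(1+|\ell-\ell'|)$, and their mean absolute values are at most $C/m$. So their variances sum to at most $C(\log m)/m$, and
\[
\E_u\E_{u'}e^{\zeta_{\ell'}}\leq1+C(\log m)/m.
\]
The average $M(u)=m'^{-1}\sum_{\ell'\in\mathcal L}\E_{u'}e^{\zeta_{\ell'}}$ is at least $1$, by Jensen's inequality. By the inequalities of Markov and Chebyshev, for a suitable $C$ the set
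\[
\mathcal T=\Big\{u:\max_\ell|u_\ell|\leq n,\ \ |\langle z,1\rangle|\leq C/\sqrt m,\ \ M(u)\leq1+C(\log m)/m\Big\}
\]
has probability at least $1/2$. For $u\in\mathcal T$, the arithmetic-geometric mean inequality gives
\[
\E_{u'}e^{|J|\langle z,z'\rangle}=\prod_{\ell'\in\mathcal L}\E_{u'}e^{\zeta_{\ell'}}\leq M(u)^{m'}\leq m^C.
\]

Let $Z=\E_u[\one_{\mathcal T}\prod_J\{1+z(X_j)\}]$. Taking expectations over $X_J$, we get
\begin{align*}
\E Z&=\E_u[\one_{\mathcal T}(1+\langle z,1\rangle)^{|J|}]\geq e^{-C\sqrt n},\\
\E Z^2&=\E_u\E_{u'}\big[\one_{\mathcal T}(u)\one_{\mathcal T}(u')\langle1+z,1+z'\rangle^{|J|}\big]\leq e^{C\sqrt n}.
\end{align*}
By the Paley-Zygmund inequality, $Z\geq e^{-C\sqrt n}$ with probability at least $e^{-C\sqrt n}$.

Let $\tilde Z\geq Z$ be the left side of \eqref{eq:second}. Changing one $X_j$ changes $\log\tilde Z$ by at most $C\log n$. McDiarmid's inequality and the preceding lower bound force $\E\log\tilde Z\geq-Cn^{3/4}\log n$. A second application of McDiarmid's inequality gives \eqref{eq:second}.
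\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
For (i), apply Theorem~\ref{th:transfer} with $\eta=\eta_n$. For large $n$ we have $m\leq10n\eta_n^2$ and $\log\Delta_n\leq32n\eta_n^2\log n$. Put $H=\lceil70n\eta_n^2/\gamma\rceil$. By \eqref{eq:stick}, $f_P$ is $(m+H,1/n)$-sparse except with conditional probability at most $e^{-35n\eta_n^2\log n}$. For large $M$, Lemma~\ref{lem:test} applies with $m+H$ components and $t=M\eta_n\sqrt{\log n}$. It gives
\[
Q_m(\{d_H(f_P,f_0)\geq t\},\Omega)\leq2e^{-35n\eta_n^2\log n}.
\]
All the resulting error bounds are summable, which proves (i).

For (ii), Lemma 8.1 of \citet{GGV00} shows that $p(X)\geq e^{-3n\eta_n^2}\prod_if_0(X_i)$ with probability at least $1-1/(n\eta_n^2)$. Take $m=0$, $H=\lceil16n\eta_n^2/(\gamma\log n)\rceil$ and $t=M\eta_n$. For large $M$, \eqref{eq:stick} and Lemma~\ref{lem:test} give
\[
Q_0(\{d_H(f_P,f_0)\geq t\},\Omega)\leq2e^{-8n\eta_n^2}.
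\]
Now apply \eqref{eq:usual}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minimax}]
In the first case take $\sigma=n^{-1/(2\beta+d)}$, and let $r$ be a large multiple of $(\log n)^{1/\tau}$. In the second take $\sigma=n^{-1/(2\beta+d+2\beta d/q)}$ and $r=\sigma^{-2\beta/q}$. In both cases $F_0(\|x\|>r)\lesssim\sigma^{2\beta}$.

By \eqref{eq:approx}, the same tail bound holds for $\phi_{\sigma^2I}*h_\sigma$. It then holds for $h_\sigma$, because a normal centred outside the ball of radius $r$ has at least half its mass outside that ball. So we may condition $h_\sigma$ on the ball, at the cost of changing the constant in \eqref{eq:approx}.

We discretize by matching moments, as in \citet{GV01}. Cover the ball with $O((r/\sigma)^d)$ cubes of side $\sigma$, and put $j_0=\lceil\log n\rceil$. By Carath\'eodory's theorem, the restriction of $h_\sigma$ to each cube can be replaced by a measure on that cube with at most $(j_0+1)^d$ atoms and the same moments up to degree $j_0$. Rescale the cube to $[-1/2,1/2]^d$, and use the Hermite expansion
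\[
\phi_I(x-y)=\phi_I(x)\sum_jy^j\mathrm{He}_j(x)/j!.
\]
By orthogonality and the Cauchy-Schwarz inequality, the $L_1$ error per unit of mass is at most
\[
2\Big\{\sum_{l>j_0}(d/4)^l/l!\Big\}^{1/2}\leq1/n
\]
for large $n$. We obtain a mixture $f_1$ of at most $N\asymp(r/\sigma)^d(\log n)^d\leq n$ normals with covariance $\sigma^2I$. Its means are $O(r)$, and $d_H(f_0,f_1)\lesssim\sigma^\beta$.

For each component of $f_1$, require $V_h$ to be within $n^{-3}$ of the value that produces its weight. Require also that $\theta_h$ be within $n^{-C}$ of its parameter, for a large constant $C$. Then $\|f_P-f_1\|_1\lesssim1/n$. By \eqref{eq:poly}, these requirements have prior probability at least $e^{-C'N\log n}$. Proposition~\ref{prop:rate}(i) therefore applies with $\eta_n^2$ a large multiple of $\sigma^{2\beta}+N/n$, and it gives the stated rates.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alt et al.(2026)]{Alt26} Alt, E.~M., Dewaskar, M., Maronge, J.~M., Lu, Y. and Psioda, M.~A. (2026). NP-LEAP: Nonparametric latent exchangeability prior for model-lean borrowing from historical data. arXiv:2608.16688.

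\bibitem[Ashtiani et al.(2020)]{Ash20} Ashtiani, H., Ben-David, S., Harvey, N., Liaw, C., Mehrabian, A. and Plan, Y. (2020). Near-optimal sample complexity bounds for robust learning of Gaussian mixtures via compression schemes. \emph{J. ACM} 67.

\bibitem[Baraud and Birg\'e(2020)]{BB20} Baraud, Y. and Birg\'e, L. (2020). Robust Bayes-like estimation: Rho-Bayes estimation. \emph{Ann. Statist.} 48.

\bibitem[Baraud et al.(2017)]{BBS17} Baraud, Y., Birg\'e, L. and Sart, M. (2017). A new method for estimation and model selection: $\rho$-estimation. \emph{Invent. Math.} 207.

\bibitem[Barron et al.(1999)]{BSW99} Barron, A., Schervish, M.~J. and Wasserman, L. (1999). The consistency of posterior distributions in nonparametric problems. \emph{Ann. Statist.} 27.

\bibitem[Berenfeld et al.(2024)]{BRR24} Berenfeld, C., Rosa, P. and Rousseau, J. (2024). Estimating a density near an unknown manifold: a Bayesian nonparametric approach. \emph{Ann. Statist.} 52.

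\bibitem[Canale and De Blasi(2017)]{CD17} Canale, A. and De Blasi, P. (2017). Posterior asymptotics of nonparametric location-scale mixtures for multivariate density estimation. \emph{Bernoulli} 23, 379--404. arXiv:1306.2671.

\bibitem[Ferguson(1973)]{Fer73} Ferguson, T.~S. (1973). A Bayesian analysis of some nonparametric problems. \emph{Ann. Statist.} 1.

\bibitem[Frieze(1990)]{Fri90} Frieze, A.~M. (1990). On the independence number of random graphs. \emph{Discrete Math.} 81.

\bibitem[Ghosal et al.(1999)]{GGR99} Ghosal, S., Ghosh, J.~K. and Ramamoorthi, R.~V. (1999). Posterior consistency of Dirichlet mixtures in density estimation. \emph{Ann. Statist.} 27.

\bibitem[Ghosal et al.(2000)]{GGV00} Ghosal, S., Ghosh, J.~K. and van der Vaart, A.~W. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} 28.

\bibitem[Ghosal and van der Vaart(2001)]{GV01} Ghosal, S. and van der Vaart, A.~W. (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. \emph{Ann. Statist.} 29.

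\bibitem[Ghosal and van der Vaart(2017)]{GV17} Ghosal, S. and van der Vaart, A.~W. (2017). \emph{Fundamentals of Nonparametric Bayesian Inference}. Cambridge University Press.

\bibitem[Kleijn and Zhao(2019)]{KZ19} Kleijn, B.~J.~K. and Zhao, Y.~Y. (2019). Criteria for posterior consistency and convergence at a rate. \emph{Electron. J. Stat.} 13.

\bibitem[Last and Penrose(2017)]{LP17} Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem[Lecestre(2023)]{Lec23} Lecestre, A. (2023). Robust estimation in finite mixture models. \emph{ESAIM Probab. Stat.} 27.

\bibitem[Lee et al.(1996)]{LBW96} Lee, W.~S., Bartlett, P.~L. and Williamson, R.~C. (1996). Efficient agnostic learning of neural networks with bounded fan-in. \emph{IEEE Trans. Inform. Theory} 42.

\bibitem[Lijoi et al.(2005)]{LPW05} Lijoi, A., Pr\"unster, I. and Walker, S.~G. (2005). On consistency of nonparametric normal mixtures for Bayesian density estimation. \emph{J. Amer. Statist. Assoc.} 100.

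\bibitem[Lo(1984)]{Lo84} Lo, A.~Y. (1984). On a class of Bayesian nonparametric estimates: I. Density estimates. \emph{Ann. Statist.} 12.

\bibitem[Naulet and Rousseau(2017)]{NR17} Naulet, Z. and Rousseau, J. (2017). Posterior concentration rates for mixtures of normals in random design regression. \emph{Electron. J. Stat.} 11. arXiv:1608.06536.

\bibitem[Shen et al.(2013)]{STG13} Shen, W., Tokdar, S.~T. and Ghosal, S. (2013). Adaptive Bayesian multivariate density estimation with Dirichlet mixtures. \emph{Biometrika} 100, 623--640.

\bibitem[Tokdar(2006)]{Tok06} Tokdar, S.~T. (2006). Posterior consistency of Dirichlet location-scale mixture of normals in density estimation and regression. \emph{Sankhy\=a} 68.

\bibitem[Wong and Shen(1995)]{WS95} Wong, W.~H. and Shen, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Ann. Statist.} 23.

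\bibitem[Wu and Ghosal(2010)]{WG10} Wu, Y. and Ghosal, S. (2010). The $L_1$-consistency of Dirichlet mixtures in multivariate Bayesian density estimation. \emph{J. Multivariate Anal.} 101.

\end{thebibliography}

\end{document}
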